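# Measurable and Borel solutions to systems of congruences on spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robinson determined which systems of congruences can be realized by a partition of the sphere, and Dougherty did the same for pieces with the property of Baire. For Lebesgue measurable pieces there are two evident necessary conditions, one coming from area and one from the fixed points of rotations. We show that they are not sufficient on $S^2$. For large $r$ there are no $r$ disjoint measurable sets of positive measure such that any two unions of equally many of them are congruent, whatever isometries are used and even if null sets are ignored. The proof is arithmetic. In contrast, the two conditions characterize the measurably solvable systems on all spheres of sufficiently high dimension, and in suitable high dimensions the area condition alone characterizes those with Borel solutions.

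## 1. Introduction

Suppose that a list of congruences among the pieces of a partition of a sphere is compatible with area. Can the pieces be chosen so that they have area? For example, can the sphere be cut into any prescribed number of measurable pieces so that two unions of equally many pieces are always congruent?

We use the terminology of Dougherty [8], and write $[r]=\{1,\dots,r\}$. A *system of congruences* on $r$ sets is a list of formal statements $\bigcup_{i\in L}A_i\cong\bigcup_{i\in R}A_i$, where $L$ and $R$ are nonempty proper subsets of $[r]$. A *solution* in $S^n$ is a partition $A_1,\dots,A_r$ of $S^n$ for which each statement is witnessed by some isometry.

The system is *weak* if no congruence between a union and its complement follows from it by symmetry, transitivity and complementation. It is *numerically consistent* if there are positive numbers $\mu_i$ with $\sum_{i\in L}\mu_i=\sum_{i\in R}\mu_i$ for each of its congruences. The basic example is $UNC_r$, which consists of all congruences with $|L|=|R|$. It is numerically consistent, and it is weak when $r$ is odd.

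Robinson [12] proved that a system has a solution in $S^2$ witnessed by rotations if and only if it is weak. Adams [1] showed that every system has a solution if all isometries are allowed. Dougherty [7], and later Conley, Marks and Unger [5], characterized the systems solvable by nonmeager sets with the property of Baire. Every weak, numerically consistent system is among these.

For measurable or Borel pieces of positive measure, numerical consistency is clearly necessary. The problem of a characterization is raised at the end of [8], which also leaves open whether every numerically consistent system is satisfied by nonempty disjoint open subsets of $S^2$. The closest negative results are those of Conley, Grebík and Pikhurko [4] and Grebík, Ikenmeyer and Pikhurko [10]. They rule out measurable divisions into congruent pieces when all, or at least half, of the witnesses are generic. We know of no earlier example of a weak, numerically consistent system that fails for *every* choice of witnesses.

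**Theorem 1.1.** *There is an integer $r$ for which there do not exist pairwise disjoint Lebesgue measurable sets $A_1,\dots,A_r\subseteq S^2$ of positive measure such that any two unions of equally many of them are congruent, up to a null set, under an isometry of $S^2$.*

The same then holds for all larger $r$. So, for large odd $r$, the system $UNC_r$ is weak and numerically consistent and has a solution with the property of Baire, but it has no measurable solution. The question about open sets also has a negative answer.

This obstruction disappears in high dimensions, where we obtain complete characterizations.

**Theorem 1.2.** *For each $r$ there is an $m$ with the following property. If $m$ divides $n+1$, then a system on $r$ sets has a solution in $S^n$ by Borel sets of positive measure if and only if it is numerically consistent. The witnesses can be taken from a finite group of rotations.*

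**Theorem 1.3.** *For each $r$ there is an $n_0$ with the following property. If $n\ge n_0$, then a system on $r$ sets has a solution in $S^n$ by measurable sets of positive measure if and only if it is numerically consistent. If the witnesses must be rotations, the criterion is unchanged for odd $n$, and for even $n$ it is that the system be numerically consistent and weak.*

We do not obtain a characterization on $S^2$ itself. In particular, we do not settle Mycielski's question whether $A_1\cong A_2\cong A_3$ has a measurable solution there [13, Question 4.15].

Section 2 derives Theorems 1.2 and 1.3 from a construction of Malestein and Putman [11]. Sections 3–5 prove Theorem 1.1. As in [4], we expand in spherical harmonics, and this turns the congruences into linear equations between binary forms. The equations remain true under every embedding of the field of coefficients. Breuillard's height gap theorem [2] supplies an embedding in which the witnesses are far from preserving a norm. We then show that so many linear relations force them to come close to preserving one.

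## 2. Solutions in high dimensions

A finite group permuting the pieces is of little use as it stands, because its elements have fixed points. We will remove this difficulty by enlarging the group. The first lemma is essentially due to Malestein and Putman [11, §2]; we include a short version of their proof.

**Lemma 2.1.** *Let $N$ be a finitely generated free group and $p$ a prime. There are a power $q$ of $p$ and a complex representation $W_p$ of $N$, whose image is a finite $p$-group, such that $x^q$ acts as a scalar other than $1$ whenever $x$ is nonzero in $H_1(N;\mathbb F_p)$.*

*Proof.* Let $x_1,\dots,x_k$ be free generators, and take $q\ge k$. Consider noncommutative polynomials in $t_1,\dots,t_k$ over $\mathbb F_p$, modulo terms of degree greater than $q$. Those with constant term $1$ form a finite $p$-group $P$. Map $N$ to $P$ by $x_i\mapsto 1+t_i$. If $x$ has homology class $(a_i)$, then $x^q$ is sent to $1+(\sum a_it_i)^q$.

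The norm from $\mathbb F_{p^q}$ to $\mathbb F_p$, restricted to a $k$-dimensional subspace, is a form of degree $q$ in $(a_i)$ with no nontrivial zero. This form equals $\psi((\sum a_it_i)^q)$ for some linear functional $\psi$ on the terms of degree $q$. The elements $1+z$ with $z$ homogeneous of degree $q$ form a central subgroup of $P$. Induce the character $1+z\mapsto e^{2\pi i\psi(z)/p}$ from this subgroup to $P$. ∎

**Proposition 2.2.** *For every finite group $F$ there are a finite group $G$ of unitary matrices and a surjection $\pi\colon G\to F$ such that every element of $G$ with a nonzero fixed vector lies in $\ker\pi$.*

*Proof.* Let $\pi\colon\Gamma\to F$ be a surjection from a finitely generated free group, with kernel $N$. Let $W$ be the tensor product of the representations $W_p$ over the primes dividing $|F|$. Let $V$ be the representation of $\Gamma$ induced from $W$. It has finite image, so we may take it to be unitary.

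Suppose that $\pi(g)\ne1$. Some power $h$ of $g$ has image of prime order $p$. The group $\langle N,h\rangle$ is free, so its homomorphism to $\mathbb Z/p$ with kernel $N$ lifts to $\mathbb Z/p^2$. The lift sends $N$ into $p\mathbb Z/p^2\mathbb Z$ and does not kill $h^p$. Hence $x=h^p$ is nonzero in $H_1(N;\mathbb F_p)$, and so are all its $\Gamma$-conjugates.

Let $e$ be $q$ times the orders of the images of the $W_{p'}$ with $p'\ne p$. Every $\Gamma$-conjugate of $x^e$ acts on $W$ as a scalar other than $1$. So $x^e$ has no nonzero fixed vector in $V$, and neither does $g$. In particular, $\pi$ factors through the image $G$ of $\Gamma$. ∎

*Proof of Theorem 1.2.* Necessity is clear. For sufficiency, choose the $\mu_i$ to be positive integers, with sum $s$. A solution to $UNC_s$ gives a solution to our system when its pieces are gathered into groups of sizes $\mu_i$ [8, Proposition 2.2].

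Apply Proposition 2.2 to the symmetric group on $[s]$, and let $G$ act on the unit sphere of a direct sum of copies of $V$. It acts by rotations, and all point stabilizers lie in $\ker\pi$. Let $Y$ consist of the lexicographically least point of each orbit, and put
$$B_j=\{gy: y\in Y,\ \pi(g)(1)=j\}.$$
These Borel sets partition the sphere, and $gB_j=B_{\pi(g)(j)}$. So they solve $UNC_s$. There are only finitely many systems on $r$ sets, so one $m$ serves for all of them. ∎

*Proof of Theorem 1.3.* A rotation of an even-dimensional sphere has a fixed point, so it cannot carry a set to its complement. This gives the necessity of weakness.

For sufficiency we use the lifting device of [13, Chapter 6]. Suppose that the system is solved on the unit spheres of $V_1$ and $V_2$. Assign $(x_1,x_2)\in V_1\oplus V_2$ to the piece of $x_1/\|x_1\|$ if $x_1\neq0$, and to the piece of $x_2$ otherwise. This solves the system on the unit sphere of $V_1\oplus V_2$, with direct sums as witnesses. If the first solution is measurable, so is the new one, because the locus $x_1=0$ is null.

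Take the first solution from Theorem 1.2. It remains to find unrestricted solutions whenever $\dim V_2\ge6$, and by the same device it is enough to treat dimensions $3$, $4$ and $6$. Dimension $3$ is needed only for even $n$, and is covered by Robinson and Adams. The spheres $S^3$ and $S^5$ carry free actions of nonabelian free groups of rotations [6]. Any such action solves every system: use one free generator for each congruence, and label each orbit, which is a tree, outward from a chosen point. ∎

## 3. Binary forms and trees

Let $K$ be either $\mathbb C$ or a complete algebraically closed valued extension of some $\mathbb Q_p$ in which every positive real number is an absolute value. Put $\delta=1$ in the first case and $\delta=0$ in the second. Give $K^2$ the Euclidean norm or the maximum norm, respectively, and let $U$ be the subgroup of $SL_2(K)$ preserving it. Put
$$X=SL_2(K)/U,\qquad d(gU,hU)=\log\|g^{-1}h\|.$$
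Then $X$ is either hyperbolic $3$-space, with distances halved, or a real tree. Every geodesic segment can be moved by $SL_2(K)$ into the line
$$t\mapsto \operatorname{diag}(z,z^{-1})U,\qquad |z|=e^t. \tag{3.1}$$

From now on $n$ denotes the degree of a binary form. The group acts on forms by $(gf)(\xi)=f(g^{-1}\xi)$. For a form $f$ of degree $n$ and a point $x=gU$, put
$$\|f\|_x=\sup_{\|\xi\|\le1}|f(g\xi)|,\qquad \Phi_f(x)=\frac1n\log\|f\|_x .$$
This is a Kempf–Ness function. It satisfies $\Phi_{gf}(gx)=\Phi_f(x)$. For $f\neq0$ it is $1$-Lipschitz, and it is convex by the three circles theorem on (3.1).

The Wronskian $W(f_1,\dots,f_m)$ of the polynomials $f_j(z,1)$ will be regarded as a form of degree $m(n-m+1)$. With this convention it is $SL_2$-equivariant. The next estimate is of a classical type; compare Dwork and Robba [9] for the $p$-adic case.

**Lemma 3.1.** *Let $f_1,\dots,f_m$ be independent forms of degree $n>m$, and let $x\in X$. Let $\ell_j$ be the distance, in the norm $\|\cdot\|_x$, from $f_j$ to the span of its predecessors. Then*
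$$e^{-\mathcal E}\prod_j\ell_j\le\|W(f_1,\dots,f_m)\|_x\le e^{\mathcal E}\prod_j\|f_j\|_x,$$
*where $\mathcal E=C_m(\delta n+\log n)$ and $C_m$ depends only on $m$.*

*Proof.* We may assume that $x=U$. We may also use the norm $|f|=\sup_{|z|\le1}|f(z,1)|$, which differs from $\|f\|_U$ by a factor of at most $2^{\delta\deg f}$. The upper bound follows from $|f'|\le n|f|$.

For the lower bound we first prove the following. If $g\neq0$ and $h$ are polynomials of degree at most $N\geq 1$, and $w=gh'-g'h$, then for some $c\in K$ we have
$$|h-cg|\,|g|\le C^{\delta N}N\,|w|, \tag{3.2}$$
with $C$ absolute.

If $\delta=0$, translate $z$ within the unit disc so that $|g(0)|=|g|$. Then $g/g(0)$ and its reciprocal are power series with integral coefficients. With $c=h(0)/g(0)$ we have $h-cg=g\int_0^z w/g^2$. Only terms of degree at most $N$ matter, and $|1/j|\le N$ for $1\le j\le N$. This gives (3.2).

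If $\delta=1$, write $g=\alpha\prod(z-\zeta_i)$, so that $|g|\le|\alpha|\prod(1+|\zeta_i|)$. The mean of $\log\bigl|\rho-|\zeta|\bigr|$ over $1\le\rho\le2$ is at least $\log(1+|\zeta|)$ minus an absolute constant. So there is a circle $|z|=\rho$, with $1\le\rho\le2$, on which $|g(z)|\ge C_0^{-N}|g|$. Integrate $(h/g)'=w/g^2$ along this circle, multiply by $g$, and apply the maximum principle. This again gives (3.2).

Now use induction on $m$. Subtracting multiples of earlier forms, we may assume that $|f_j|\le2\ell_j$. Write $w_j=W(f_1,\dots,f_j)$, with $w_0=1$. Apply (3.2) to $g=w_{m-1}$ and $h=W(f_1,\dots,f_{m-2},f_m)$. Jacobi's identity gives $gh'-g'h=w_{m-2}w_m$, while
$$h-cg=W(f_1,\dots,f_{m-2},f_m-cf_{m-1}).$$
Up to factors of the permitted size, the left side of (3.2) is at least $(\ell_1\cdots\ell_{m-2})^2\ell_{m-1}\ell_m$, by induction. Up to such factors, the right side is at most $\ell_1\cdots\ell_{m-2}|w_m|$. ∎

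We will use this estimate after passing to a limit. Fix a nonprincipal ultrafilter on the positive integers $r$; limits in $r$ are taken along it. Suppose that for each $r$ we have a field $K_r$ as above, a point $o_r\in X_r$, a degree $n_r$ and a scale $\lambda_r>0$, with
$$n_r\to\infty,\qquad \frac{\log n_r}{n_r\lambda_r}\to0 . \tag{3.3}$$
Suppose also that $\lambda_r$ is bounded away from $0$ when $K_r=\mathbb C$.

Let $(Y,o)$ be the ultralimit of the pointed spaces $(X_r,d/\lambda_r,o_r)$; see [3] for this notion. If $\delta_r/\lambda_r\to0$, then $Y$ is a complete real tree, and we call this the *tree case*. Otherwise $Y$ is a rescaled hyperbolic $3$-space.

Given forms $f_r$ and constants $R_r$, the function
$$\phi(x)=\lim_r\frac{\Phi_{f_r}(x_r)-R_r}{\lambda_r}$$
is called a *potential* of the sequence $(f_r)$. If it is finite at one point, it is finite, convex and $1$-Lipschitz everywhere.

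In the tree case, a *branch* at $x$ is a component $H$ of $Y\setminus\{x\}$. If the finite potential $\phi$ leaves $x$ with slope $\sigma$ in the direction of $H$, we call $\nu_\phi(H)=(1-\sigma)/2$ the *mass* of $\phi$ in $H$. Informally, this is the proportion of the roots that lie in $H$. The following bound is an analogue of Plücker's formula and of Cartan's second main theorem.

**Proposition 3.2.** *In the tree case, let $H_1,\dots,H_q$ be pairwise disjoint branches. Let $\phi_1,\dots,\phi_q$ be finite potentials of forms of degree $n_r$ which, for each $r$, span a space of dimension at most $m$. Then $\sum_j\nu_{\phi_j}(H_j)\le m$.*

*Proof.* Let $H_j$ be a branch at $x_j$, and choose points $y_j\in H_j$ at a common small distance $s$ from $x_j$.

We first show that $\sum_j\nu_\phi(H_j)\le1$ for a potential $\phi$ of one sequence of forms, of any positive degrees. It is enough to prove
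$$\sum_j\bigl(\phi(x_j)+s-\phi(y_j)\bigr)\le2s . \tag{3.4}$$
For a linear form $f$, the function $\Phi_f$ on (3.1) is within $\delta$ of a function $\max(\alpha+t,\alpha'-t)$. So for linear forms, $\phi$ is convex with slopes $\pm1$ along every segment. The segment from $y_j$ to $y_{j'}$ passes through $x_j$ and then $x_{j'}$. Hence at most one term in (3.4) is nonzero, and (3.4) holds.

A general $f$ is a product of linear forms $l$, and $\Phi_f$ is within $\delta/2$ of the average of the $\Phi_l$. (Over $\mathbb C$, this is because the mean of $\log|l|$ on the unit sphere is $\log\|l\|-1/2$.) For each $r$, choose the factor for which the sum corresponding to (3.4) is largest. The linear case then gives (3.4) for $f$.

For the general statement, we may assume that the span has dimension exactly $m$. Its Wronskian is determined up to a scalar; let $\psi$ be a finite potential of it. Fix $j$. Extend the $j$th form to a basis in which each member has norm at most twice its distance from the span of its predecessors, both measured at the point representing $x_j$. Use the lower bound of Lemma 3.1 at $x_j$ and the upper bound at $y_j$. By (3.3) the errors vanish in the limit, and we get
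$$m\bigl(\psi(y_j)-\psi(x_j)\bigr)\le\phi_j(y_j)-\phi_j(x_j)+(m-1)s .$$
So $\nu_{\phi_j}(H_j)\le m\,\nu_\psi(H_j)$. Now sum over $j$. ∎

## 4. From measurable sets to binary forms

Suppose that Theorem 1.1 is false, so that sets $A_1,\dots,A_r$ as described exist for every $r\ge44$. Let $u_i$ be the indicator function of $A_i$, and write $u_S=\sum_{i\in S}u_i$. For each nonempty $S\subseteq[r]$, choose an isometry carrying $u_{[|S|]}$ to $u_S$ in $L^2(S^2)$. Write it as a sign $\epsilon_S$ times the rotation given by some $g_S\in SU(2)$.

A *pair* will mean a two-element set of indices. Let $\mathcal T$ be the set of pairs in $[42]$.

**Lemma 4.1.** *The elements $g_T$, $T\in\mathcal T$, generate a dense subgroup of $SU(2)$.*

*Proof.* If not, the corresponding isometries lie in $H\times\{\pm1\}$, where $H$ is a copy of $O(2)$, an octahedral group or an icosahedral group. So real $L^2(S^2)$ is an orthogonal sum of invariant subspaces of dimension at most $5$.

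Let $v_1,\dots,v_{42}$ be the projections of $u_1,\dots,u_{42}$ to one of these subspaces. All the sums $v_i+v_j$ with $i\neq j$ have the same norm $c$. Expanding the squares shows that $v_i-v_j$ is orthogonal to $v_k-v_l$ when the four indices are distinct. So at most five of the vectors $v_{2j-1}-v_{2j}$ are nonzero. Each is a difference of two pair sums, and so has norm at most $2c$. Summing over the subspaces gives
$$\sum_{j=1}^{21}\|u_{2j-1}-u_{2j}\|^2\le20\,\|u_1+u_2\|^2 .$$
But the sets are disjoint, so the left side is $21\,\|u_1+u_2\|^2$. ∎

For words $a,b$ in the $g_T$, $T\in\mathcal T$, put
$$\tau=\operatorname{tr}[a^{60},b^{60}]-2 .$$
By Lemma 4.1, some choice of $a,b$ gives $\tau\ne0$. By the Hilbert basis theorem, a fixed finite list of choices contains a suitable one for every dense tuple. So one choice works for infinitely many $r$, and, after discarding some of the sets, for every $r$. We fix these words.

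Note that $\tau\neq0$ forces the $g_T$ to generate a Zariski dense subgroup of $SL_2$. Indeed, a proper algebraic subgroup is triangularizable, normalizes a torus, or is binary polyhedral, and in each case $\tau=0$.

Let $\mathbf k$ be a number field. Normalize its absolute values to extend the usual ones on $\mathbb Q$, and give the place $v$ the weight $w_v=[\mathbf k_v:\mathbb Q_v]/[\mathbf k:\mathbb Q]$. For a finite set $F\subset SL_2(\mathbf k)$, put
$$\hat h(F)=\lim_{j\to\infty}\frac1j\sum_vw_v\max_{g\in F^j}\log\|g\|_v .$$
We use the following case of the main theorem of [2].

**Height gap theorem** (Breuillard). *There is an absolute constant $\eta>0$ such that $\hat h(F)>2\eta$ whenever $F$ generates a Zariski dense subgroup of $SL_2$.*

Each place $v$ gives a field $K$, a number $\delta_v$ and a space $X_v$ as in Section 3. For matrices $g_T\in SL_2(\mathbf k)$, put
$$D_v=\inf_{x\in X_v}\max_{T\in\mathcal T}d(x,g_Tx).$$
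We write $f_S=\sum_{i\in S}f_i$ for forms as well.

**Proposition 4.2.** *There is a constant $C$ such that, for each $r\geq44$, there are a number field $\mathbf k$, matrices $g_S\in SL_2(\mathbf k)$ and a place $v$ with the following properties.*

1. *For infinitely many $n$ there are forms $f_1,\dots,f_r$ of degree $n$ over $\mathbf k$ such that $f_S=\pm g_Sf_{[|S|]}$ for all $S$, and $\Phi_{f_1+f_2}$ is bounded below on $X_v$.*
2. *$D_v>\eta\delta_v$.*
3. *$\log|\tau|_v\ge-CD_v$.*

*Proof.* Let $\mathcal H_\ell$ be the space of real spherical harmonics of degree $\ell$. As a representation of $SU(2)$, its complexification is the space of binary forms of degree $n=2\ell$. These forms carry an $SL_2$-invariant symmetric bilinear form $B$, defined over $\mathbb Q$, which is a nonzero multiple of the inner product on $\mathcal H_\ell$.

The function $u_1+u_2$ is not almost everywhere equal to a polynomial. So it has a nonzero component in $\mathcal H_\ell$ for infinitely many $\ell$. For each such $\ell$, the linear equations
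$$f_S=\epsilon_S^\ell\,g_Sf_{[|S|]}\qquad(S\subseteq[r]) \tag{4.1}$$
have a nonzero solution $(f_1,\dots,f_r)$. This fact is expressed by the vanishing of minors, which are rational polynomials in the real and imaginary parts of the entries of the $g_S$.

The ideal of all rational polynomial relations among these real numbers is finitely generated. By Tarski's transfer principle, we can replace the $g_S$ by elements of $SU(2)$ with algebraic entries, keeping all these relations and keeping $\tau\ne0$. Let $\mathbf k$ contain the new entries.

For the same values of $\ell$, the equations (4.1) still have a nonzero solution. They are real equations on $\mathcal H_\ell$, so they have a nonzero real solution. For this solution $f_1+f_2\ne0$, since otherwise every pair sum, and hence every $f_i$, would vanish. So $B(f_1+f_2,f_1+f_2)\neq0$. The solution space is defined over $\mathbf k$, so it has a $\mathbf k$-rational point with the same property. The invariance of $B$ now bounds $\|f_1+f_2\|_x$ below, uniformly in $x$, at every place. This gives (1).

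Submultiplicativity of operator norms gives $\hat h(\{g_T: T\in\mathcal T\})\le\sum_vw_vD_v$, so this sum exceeds $2\eta$. Let $\mathcal P$ be the set of places satisfying (2). Since $\sum_vw_v\delta_v=1$, the other places contribute at most $\eta$ to the sum. Hence $\sum_{v\in\mathcal P}w_vD_v>\eta$.

If $L$ is the length of the word $[a^{60},b^{60}]$, then $\log|\tau|_v\le LD_v+\delta_v\log4$ at every place. The product formula therefore gives
$$\sum_{v\in\mathcal P}w_v\log|\tau|_v\ge-(L\eta+\log4)\ge-C\sum_{v\in\mathcal P}w_vD_v,$$
where $C=L+\eta^{-1}\log4$. So some place in $\mathcal P$ satisfies (3). ∎

## 5. The obstruction on the two-dimensional sphere

*Proof of Theorem 1.1.* For each $r$ take the data of Proposition 4.2, and write $X=X_v$ and $D=D_v$. Choose $n\ge r$ as in (1), so large that $\log n\le nD/r$. For a rational vector $c=\sum c_ie_i$, let $\Phi_c$ be the function attached to the form $\sum c_if_i$. A set $S$ of indices is identified with the vector $e_S=\sum_{i\in S}e_i$. Thus $\Phi_S$ and $\Phi_{S'}$ differ by an isometry of $X$ whenever $|S|=|S'|$.

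We will rescale $X$ and pass to a limit. In the limit we will find a compact set that is preserved by all the $g_T$ and has more than one point. This will contradict (3).

**The scale.** Choose $o\in X$ so that $R=\Phi_{\{1,2\}}(o)$ is within $D/r$ of $\inf\Phi_{\{1,2\}}$. For $t>0$, put
$$\rho(t)=\sup\{d(o,x):\Phi_S(x)\le R+t\text{ for some pair }S\}.$$
For a pair $S$ we have $\Phi_S(g_So)=R$, so $\rho(t)\ge D$. Consider the numbers $t=2^jD/80$ for $j\ge0$.

*Case 1:* Some of them satisfy $\rho(t)\le40t$. Let $\lambda$ be the least of these.

*Case 2:* None of them does. Let $\lambda$ be one of them, other than the first, so large that $d(o,g_So)\le\lambda/r$ for all $S\subseteq[r]$.

In both cases $\lambda\ge D/40$ and $\rho(\lambda/2)>20\lambda$. So there are a pair $T^*$ and a point $x$ with
$$\Phi_{T^*}(x)\le R+\lambda/2,\qquad 20\lambda\le d(o,x)\le40\lambda . \tag{5.1}$$
(In Case 2, move the point toward $g_{T^*}o$ and use convexity.) After renaming the indices greater than $42$, we may assume that $T^*\subseteq[44]$.

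Divide all distances by $\lambda$, and put $\phi_c=(\Phi_c-R)/\lambda$. The hypotheses for taking the limit in Section 3 hold. The same one of the two cases occurs for almost all $r$.

**A homogeneous set of indices.** A *pattern* is an expression
$$c(\mathbf i)=c_0+\alpha_1e_{i_1}+\dots+\alpha_me_{i_m},\qquad m\ge2 .$$
Here $c_0\in\mathbb Q^{44}$, the $\alpha_k$ are nonzero rationals, and $\mathbf i$ ranges over increasing tuples of indices outside $[44]$.

For each pattern $c$, each positive integer $N$ and each increasing $2m$-tuple $\mathbf j=(\mathbf i,\mathbf i')$, choose a point $p(\mathbf j)=p_{c,N}(\mathbf j)$ in the ball of radius $N$ about $o$. Choose it so that
$$|\arctan\phi_{c(\mathbf i)}-\arctan\phi_{c(\mathbf i')}|$$
is, at that point, within $1/r$ of its supremum on the ball. Consider the following quantities:

- the distances $d(o,p(\mathbf j))$ and $d(p(\mathbf j),p(\mathbf j'))$;
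- for any pattern $c'$, the value of $\phi_{c'(\mathbf i)}$ at a given rational fraction of the way along $[o,p(\mathbf j)]$.

Fix the order type of the tuples involved, including any coincidences between their entries. Each quantity is then a function from sets of indices of a fixed size to the compact space $[-\infty,\infty]$. There are countably many such functions.

By Ramsey's theorem and a diagonal argument, there are sets $B_r\subseteq\{45,\dots,r\}$, with $|B_r|\to\infty$, on which the oscillation of each of these functions tends to $0$. Let $Q=\mathbb Q\cap(0,1)$. Choose maps $Q\to B_r$ which, on any given finite set, are strictly increasing for all large $r$.

Now pass to the limit. We obtain a space $Y$, and a potential $\phi_c$ for each finitely supported rational vector $c$ on the index set $[44]\sqcup Q$. The quantities listed above now depend only on order types; we call this *homogeneity*.

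Since $n\lambda\to\infty$, the triangle inequality gives
$$\phi_{\alpha c+\alpha'c'}\le\max(\phi_c,\phi_{c'})\qquad(\alpha,\alpha'\in\mathbb Q). \tag{5.2}$$
Let $Z$ be $Y$ in Case 1, and the closed ball $\bar B(o,40)$ in Case 2. For every pair $S$, the choices of $o$ and $\lambda$ give
$$\phi_S\ge0,\qquad\phi_S\text{ has a zero in }\bar B(o,40),\qquad\{x\in Z:\phi_S(x)<1\}\subseteq\bar B(o,40). \tag{5.3}$$
The pairs span all the vectors, so each $\phi_c$ is either finite or identically $-\infty$.

**Claim 1.** *For each pattern $c$, the function $\phi_{c(\mathbf i)}$ does not depend on the tuple $\mathbf i$ from $Q$.*

*Proof.* Fix $N$. It suffices to show that $\phi_{c(\mathbf i)}(p(\mathbf j))$ does not depend on $\mathbf i$. For then the choice of $p$ shows that $\phi_{c(\mathbf i)}=\phi_{c(\mathbf i')}$ whenever $\mathbf i$ entirely precedes $\mathbf i'$, and any two tuples precede a third.

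If a point $h$ lies on all the segments $[o,p(\mathbf j)]$, then $\phi_{c'(\mathbf i)}(h)$ is independent of $\mathbf i$, for every pattern $c'$. This follows from homogeneity, by taking $\mathbf j$ beyond the tuples being compared. So we are done if $p$ is constant.

Otherwise, varying some single entry of $\mathbf j$ produces an infinite bounded equidistant set. We are therefore in the tree case. For each position $k$, let $t_k$ be the length of $[o,p(\mathbf j)]\cap[o,p(\mathbf j')]$ when $\mathbf j$ and $\mathbf j'$ differ only in position $k$. Let $t=\min_k t_k$, and call the position $k$ *essential* if $t_k=t$.

All the segments pass through one point $h$ at distance $t$ from $o$, and continue into branches $H(\mathbf j)$ at $h$. Changing one entry of $\mathbf j$ changes $H(\mathbf j)$ exactly when its position is essential. Let $y$ be the common value of the $\phi_{c(\mathbf i)}(h)$; we may assume that it is finite.

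Suppose that some $\phi_{c(\mathbf i)}$ has mass $\beta>0$ in some $H(\mathbf j)$. By homogeneity, the mass is still $\beta$ if an index is moved slightly, in each of the two tuples in which it occurs. There are three possibilities.

(a) *Some essential entry of $\mathbf j$ does not occur in $\mathbf i$.* Moving it, we find that one potential has mass $\beta$ in infinitely many branches at $h$. This contradicts Proposition 3.2.

(b) *Two essential entries of $\mathbf j$ occur in $\mathbf i$.* Give each of them $k$ nearby values. The resulting $k^2$ branches are distinct. Indeed, if two choices differing in both entries gave the same branch, homogeneity would let us move one essential entry without changing the branch. The corresponding vectors $c(\mathbf i)$ span a space of dimension at most $2k+1$. So Proposition 3.2 gives $k^2\beta\le2k+1$, which is false for large $k$.

(c) *There is only one essential entry $x$, and it occurs in $\mathbf i$.* Since $m\ge2$, the tuple $\mathbf i$ has another entry $u$. Write $c(x,u)$ and $H(x)$, and let $u'\neq u$ be close to $u$. The vector $c(x,u)-c(x,u')$ is a nonzero multiple of $w=e_u-e_{u'}$, so $\phi_w(h)\le y$. If equality held, (5.2) would give $\phi_w$ mass at least $\beta$ in $H(x')$ for all $x'$ near $x$, which is impossible. So $\phi_w(h)<y$.

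But $e_u-e_{u'}$ is itself a pattern, so $\phi_{e_x-e_{x'}}(h)<y$ for all distinct $x,x'\in Q$. By (5.2), the functions $\phi_{c(x,u)}$ and $\phi_{c(x',u)}$ agree near $h$. So $\phi_{c(x,u)}$ has mass $\beta$ in infinitely many branches $H(x')$, again a contradiction.

Hence every $\phi_{c(\mathbf i)}$ leaves $h$ with slope $1$ along $[h,p(\mathbf j)]$. By convexity it keeps this slope, and its value at $p(\mathbf j)$ is $y+d(h,p(\mathbf j))$. □

The vectors of a pattern span the space generated by the differences $e_x-e_{x'}$ and the vectors $c_0+(\sum\alpha_k)e_x$, for $x,x'\in Q$. By Claim 1 and (5.2), two patterns with the same span have the same potential. In particular, there is a single function $\Psi$ such that
$$\phi_S=\Psi\qquad\text{for every finite }S\subseteq Q\text{ with }|S|\ge2 .$$

Fix a pair $T\subseteq[44]$, and distinct $x,x'\in Q$. For $m\ge2$ and any $m$-element set $S\subseteq Q$, the same remark shows that
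$$\Psi_m:=\phi_{T\cup S}=\phi_{e_T+\frac m2(e_x+e_{x'})}.$$
The last expression places all the $\Psi_m$ in one two-dimensional space of forms. Put $\Theta=\max(\phi_T,\Psi)$. By (5.2),
$$\max(\Psi_m,\Psi_{m'})=\Theta\qquad(m\ne m'). \tag{5.4}$$

**Claim 2.** *Each of $\phi_T,\Psi_2,\Psi_3,\dots$ has the form $\Psi\circ g^{-1}$, where $g$ is an isometry of $Y$ preserving $Z$. The distances $d(o,go)$ are bounded.*

*Proof.* Each of these functions is $\phi_{S'}$ for a set $S'$ with at least two elements. Choose $S\subseteq Q$ of the same size. At stage $r$ we have $\phi_{S'}=\phi_S\circ g_r^{-1}$ for some $g_r\in SL_2(K)$. We need only bound $d(o,g_ro)$ and pass to the limit. In Case 2 this distance tends to $0$.

In Case 1, convexity and (5.3) show that all sublevel sets of $\Psi$ are bounded. By convexity at stage $r$, the function $\phi_S$ is at most $\max(\phi_S(o),\phi_{S'}(o))$ along the segment from $o$ to $g_r^{-1}o$. In the limit this maximum is at most $\Theta(o)$. So the length of the segment is bounded in terms of $\Psi$ and $\Theta(o)$ alone. □

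**Claim 3.** *$\Psi_m\to\Theta$ uniformly on bounded sets.*

*Proof.* The functions $\Theta-\Psi_m$ are nonnegative and $2$-Lipschitz. By (5.4), at most one of them is positive at any point.

Suppose that, for infinitely many $m$, we have $(\Theta-\Psi_m)(p_m)\ge\varepsilon$ at some $p_m\in\bar B(o,N)$. We may assume that these functions vanish at $o$. Choose $q_m\in[o,p_m]$ with $(\Theta-\Psi_m)(q_m)=\varepsilon/2$. The points $q_m$ are $\varepsilon/4$-separated, so we are in the tree case.

Let $H_m$ be the branch at $q_m$ containing $p_m$. Since
$$\Psi_m(p_m)-\Psi_m(q_m)\le d(q_m,p_m)-\varepsilon/2,$$
convexity shows that $\Psi_m$ has mass at least $\varepsilon/(4N)$ in $H_m$. Keep infinitely many $m$ for which the numbers $d(o,q_m)$ lie in an interval of length $\varepsilon/8$. No two of the remaining $q_m$ lie on one segment from $o$, so their branches $H_m$ are disjoint. This contradicts Proposition 3.2 for a space of dimension $2$. □

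For a potential $\phi$, let $L_t(\phi)$ be the convex set $\{x\in Z:\phi(x)<t\}$. Let $M_t(\phi)$ be the set of midpoints of segments of length $4$ in $L_t(\phi)$, and let $M(\phi)$ be the closure of $M_1(\phi)$.

**Claim 4.** *$M(\Psi)$ is compact. In the tree case it is a finite tree with at most three leaves, or is empty.*

*Proof.* The set is bounded by (5.3), so we need only consider the tree case. There $M_1(\Psi)$ is convex.

Suppose that four of its points are the leaves of the subtree they span. At each leaf, half of the corresponding segment of length $4$ lies in a branch disjoint from that subtree. Since $0\le\Psi<1$ on the segment, the initial slope in that branch is less than $1/2$. So $\Psi$ has mass greater than $1/4$ in each of four disjoint branches, contrary to Proposition 3.2.

A bounded subtree of a complete tree which contains no such four points has closure of the stated form. □

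**Claim 5.** *$L_1(\phi_T)$ meets $L_1(\Psi)$, and $M(\phi_T)=M(\Psi)$.*

*Proof.* Let $0<t<1$. By Claims 2 and 3, we have $L_t(\Psi_m)\subseteq L_1(\Theta)$ for large $m$. In particular, $L_1(\Theta)=L_1(\phi_T)\cap L_1(\Psi)$ is nonempty.

Let $\psi$ be either $\phi_T$ or $\Psi$. Then $M(\Theta)\subseteq M(\psi)$, and $M(\psi)$ is compact by Claims 2 and 4. Any finite subset of $M_1(\psi)$ lies in $M_t(\psi)$ for some $t<1$. This last set is isometric to $M_t(\Psi_m)$, which is contained in $M(\Theta)$ for large $m$.

Apply this to a largest possible subset of $M(\psi)$ with mutual distances greater than $\varepsilon$; such a subset can be chosen inside $M_1(\psi)$. Its copy in $M(\Theta)$ is also largest possible, and so is $\varepsilon$-dense in $M(\psi)$. Hence $M(\Theta)=M(\psi)$ for both choices of $\psi$. □

**The contradiction.** Claims 2 and 5 hold for every pair $T\subseteq[44]$. The set $L_1(\phi_{\{1,2\}})$ contains $o$. By (5.1), the set $L_1(\phi_{T^*})$ contains a point at distance at least $20$ from $o$. Both sets meet $L_1(\Psi)$ and are isometric to it. So $L_1(\Psi)$ has diameter at least $20/3>6$, and $M=M(\Psi)$ contains two points at distance $2$.

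For $T\in\mathcal T$, the matrices $g_T$ converge to an isometry of $Y$ which preserves $Z$ and carries $\phi_{\{1,2\}}$ to $\phi_T$. By Claim 5 this isometry preserves $M$, and so it fixes the circumcenter of $M$. From the definition of $D$ we conclude that
$$D/\lambda\to0 .$$
If the places are archimedean, then $D>\eta$, and so $\lambda\to\infty$. We are therefore in the tree case, whatever the type of the places.

An isometry of $M$ permutes its leaves, of which there are at most three. So $a^{60}$ and $b^{60}$ fix $M$ pointwise, and in particular fix two points at distance $2$. At stage $r$, choose coordinates in which these points are represented by $\operatorname{diag}(z,z^{-1})^{\pm1}U$, with $\log|z|=(1+o(1))\lambda$.

In the original metric, the matrices $A=a^{60}$ and $A'=b^{60}$ move both points by $o(\lambda)$. So their diagonal entries have absolute value at most $e^{o(\lambda)}$, and their other entries have absolute value at most $e^{(-2+o(1))\lambda}$. The latter bound then holds for every entry of $AA'-A'A$. Since $\tau=-\det(AA'-A'A)$, we obtain
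$$\log|\tau|_v\le(-4+o(1))\lambda .$$
But Proposition 4.2(3) gives $\log|\tau|_v\ge-CD=-o(\lambda)$. This contradiction proves the theorem. ∎

## 6. Open questions

The proof of Theorem 1.1 gives no value for $r$. Five open sets satisfying $UNC_5$ are constructed in [8], so $r=6$ is the first possibility. The weaker requirement considered there, that the unions of any *two* of the sets be congruent, can be met with six sets. Take the pairs of opposite open faces of a spherical dodecahedron, which its rotation group permutes doubly transitively. Is there a bound on the number of measurable sets under this weaker requirement? Our argument compares unions of different sizes, and so does not answer this.

Does Theorem 1.1 hold on every sphere $S^n$, with $r$ depending on $n$? Equivalently, must the number $n_0$ in Theorem 1.3 be regarded as a real restriction in each fixed dimension, even when null sets are ignored? Our method would need a substitute for Proposition 3.2 in higher rank.

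Can the pieces in Theorem 1.3 be made Borel? In even dimensions, finite groups of rotations cannot give even three congruent pieces, because of the Euler characteristic [4], so a different construction would be needed.

Finally, Theorem 1.1 shows that a characterization of the measurably solvable systems on $S^2$ must involve a condition beyond weakness and numerical consistency. It remains to find out what that condition is.
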